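\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conc}{\mathcal{C}}
\newcommand{\Disk}{\mathcal{D}}
\newcommand{\Emb}{\mathcal{E}}
\newcommand{\Tube}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Lagrangian concordances from negatively stabilized unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a Legendrian knot in the standard $3$-sphere with $tb(\Lambda)=-k<0$, and let $U_k$ be the Legendrian unknot with $k-1$ negative stabilizations. We prove that Lagrangian concordances from $U_k$ to $\Lambda$, up to Hamiltonian isotopy and rotation of the negative end, are in bijection with isotopy classes of symplectic disks bounded by the transverse pushoff of $\Lambda$. No stabilization of $\Lambda$ is needed. It follows that, for $k\geq 2$, the knot $U_k$ has exactly $k-1$ Lagrangian self-concordances up to compactly supported Hamiltonian isotopy, all of them traces of rotations. This answers a question of Dimitroglou Rizell. For $k=1$ we obtain a bijection between Lagrangian and symplectic slice disks.
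\end{abstract}

\maketitle

\section{Introduction}

A central problem about Legendrian knots is to decide when two of them are joined by a Lagrangian concordance \cite{Cha}, and in how many ways. Any such concordance can be perturbed to a symplectic concordance between the transverse pushoffs of its ends \cite[Lemma 4.1]{CGHS}. Symplectic surfaces are the easier objects, since they can be made pseudoholomorphic and described by braids. However, the perturbation seems to lose information. The transverse pushoff does not see negative stabilization, and isotopic symplectic surfaces have no evident reason to come from isotopic Lagrangians.

In this paper, we show that essentially nothing is lost when the negative end is an unknot which has been stabilized with only one sign. Below, we state this result and its consequences, compare them with earlier work, and outline the proof.

\subsection{Concordances and symplectic disks}

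All knots are oriented and lie in $(S^3,\xi_{std})$. For $k\geq 1$, let $U_k$ be the Legendrian unknot with $(tb,r)=(-k,1-k)$. It is the $(k-1)$-fold negative stabilization of the standard unknot $U_1$.

Given a Legendrian knot $\Lambda$ with $tb(\Lambda)=-k$, let $\Conc(\Lambda)$ be the set of Lagrangian concordances from $U_k$ to $\Lambda$, up to compactly supported Hamiltonian isotopy. Inserting the trace of a full rotation of $S^3$ at the negative end defines a permutation $\tau$ of this set. Given a transverse knot $T$, let $\Disk(T)$ be the set of symplectic disks in the $4$-ball bounded by $T$, up to isotopy through such disks. Precise definitions appear in Section \ref{sec:prelim}. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose $tb(\Lambda)=-k<0$, and let $T$ be the positive transverse pushoff of $\Lambda$. Then there is a bijection
\[\Conc(\Lambda)/\langle\tau\rangle\;\longleftrightarrow\;\Disk(T).\]
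Every orbit of $\tau$ has exactly $k-1$ elements if $k\geq 2$, and is infinite if $k=1$.
\end{theorem}

Dimitroglou Rizell proved that an unknot with many stabilizations of both signs has smoothly knotted Lagrangian self-concordances. He also proved that the self-concordances of $U_k$ are smoothly trivial, and asked whether they are all Hamiltonian isotopic \cite[Theorem 1.6 and Question 1.7]{DR}. For $k=1$, uniqueness up to rotation goes back to Eliashberg and Polterovich \cite{EP} and to Chantraine, Dimitroglou Rizell, Ghiggini, and Golovko \cite{CDGG}. We answer the question for all $k$.

\begin{theorem}\label{thm:self}
Every Lagrangian concordance from $U_k$ to itself is compactly supported Hamiltonian isotopic to $\tau^m(\R\times U_k)$ for some $m\in\Z$. The integer $m$ is unique modulo $k-1$.
\end{theorem}

So the answer is yes if the isotopy may rotate an end. With both ends fixed, it is yes for $k=2$ and no for $k\geq3$, and a Maslov index is the only invariant.

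\subsection{Existence and slice disks}

A transverse knot bounds a symplectic disk if and only if it has $sl=-1$ and is the closure of a quasipositive braid, by work of Rudolph \cite{Ru} and of Boileau and Orevkov \cite{BO}. Theorem \ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:exist}
A Legendrian knot $\Lambda$ with $tb(\Lambda)=-k<0$ admits a Lagrangian concordance from $U_k$ if and only if its positive transverse pushoff is quasipositive with $sl=-1$.
\end{corollary}

General approximation theorems \cite{DR,DRG} produce Lagrangian concordances only after both ends have been stabilized an unspecified number of times. Here $\Lambda$ is left as it is. For $k=1$, we can cap off the negative end.

\begin{corollary}\label{cor:disks}
If $tb(\Lambda)=-1$, then the Lagrangian disk fillings of $\Lambda$, up to compactly supported Hamiltonian isotopy, are in bijection with $\Disk(T)$.
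\end{corollary}

In particular, $\Lambda$ is Lagrangian slice exactly when $tb(\Lambda)=-1$ and $T$ bounds a symplectic disk. We do not claim this last sentence as new. It should also follow by combining the results of Mark and Tosun \cite{MT} and of Conway, Etnyre, and Tosun \cite{CET} on fillable positive contact surgeries. See also Breen, Roy, and Wang \cite{BRW}, who study the regularity of Lagrangian disks, and Breen and Zupan \cite{BZ}, who treat the transverse and Legendrian sliceness problems side by side. To our knowledge, the classification up to isotopy and the case $k\geq2$ are new.

\subsection{The method}

Our construction resembles one of Baldwin and Sivek \cite{BS}. To prove that their Legendrian invariant is functorial, they remove a neighborhood of a Lagrangian concordance, glue in a different symplectic piece, and patch the primitives with a cutoff function. They then exploit the fact that negative stabilization does not change the transverse pushoff, and compute their invariant using concordances from negatively stabilized knots. One of their examples runs from $U_2$ to a Legendrian $m(8_{20})$.

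We work along a symplectic disk, replacing a thin neighborhood of the disk by a very thick one. This is a relative form of the inflation of Lalonde and McDuff \cite{LM}. The annulus between $\Lambda$ and $T$ lifts to a Lagrangian annulus in the symplectization, which runs from $\Lambda$ down to the disk. If $tb(\Lambda)<0$ and the new neighborhood is thick enough, then this annulus continues inside it as the cone on $U_k$. Moser's argument shows that the ambient manifold has not changed. The construction works in families, and this gives the classification.

\subsection{Remaining questions}

Hayden and Sabloff \cite{HS} conjectured that a knot type is Lagrangian fillable if and only if it is quasipositive and the HOMFLY bound on $tb$ is sharp. Corollary \ref{cor:disks} concerns a fixed Legendrian knot, and does not prove this conjecture even for slice knots. The quasipositive transverse representative might not be the pushoff of a representative with $tb=-1$. Our argument also uses $tb<0$ in an essential way, so it says nothing about fillings of positive genus.

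\subsection{Organization}

In Section \ref{sec:prelim}, we fix definitions and describe a model containing both a symplectic plane and the cone on $U_k$. In Section \ref{sec:emb}, we describe $\Conc(\Lambda)$ and $\Disk(T)$ in terms of embeddings of parts of this model. In Section \ref{sec:inflation}, we carry out the inflation and prove Theorem \ref{thm:main}. In Section \ref{sec:examples}, we prove Theorem \ref{thm:self} and give examples.

\section{Preliminaries}\label{sec:prelim}

In this section, we set up notation and introduce the model. Throughout, we use the neighborhood theorems for symplectic and Lagrangian submanifolds in their standard relative and parametric forms; see \cite{MS}.

\subsection{Concordances and disks}

Write $z_j=\sqrt{2\mu_j}\,e^{i\theta_j}$ for the coordinates on $\C^2$, and let
\[\lambda=\mu_1\,d\theta_1+\mu_2\,d\theta_2,\qquad\omega=d\lambda.\]
Our sign convention for Hamiltonian flows is that $\mu_j$ generates $\partial_{\theta_j}$. We identify the symplectization of $S^3$ with $\C^2\smallsetminus\{0\}$. For $X\subset S^3$, let $\widehat X\subset\C^2$ be the cone on $X$. A coorientation-preserving contact embedding $\psi$ of an open subset of $S^3$ into $S^3$ has a unique lift $\widehat\psi$ which preserves $\lambda$ and commutes with dilations.

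\begin{definition}
A \emph{Lagrangian concordance} from $U_k$ to $\Lambda$ is an oriented Lagrangian cylinder, properly embedded in $\C^2\smallsetminus\{0\}$, which agrees as an oriented surface with $\widehat U_k$ near $0$ and with $\widehat\Lambda$ near infinity. Two of them define the same element of $\Conc(\Lambda)$ if they are isotopic through Lagrangian concordances, by an isotopy supported in a compact subset of $\C^2\smallsetminus\{0\}$.
\end{definition}

Such an isotopy is induced by a compactly supported Hamiltonian isotopy of $\C^2\smallsetminus\{0\}$. Here the Hamiltonian is allowed to take different constant values near the two ends.

\begin{definition}
A \emph{symplectic disk} for a transverse knot $T$ is a properly embedded symplectic plane in $\C^2$ which agrees with $\widehat T$ near infinity. Two of them define the same element of $\Disk(T)$ if they are related by a compactly supported isotopy through symplectic disks.
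\end{definition}

A symplectic disk in a round ball with positively transverse boundary can be made conical near its boundary and then extended, so this agrees with the usual notion.

\subsection{The model}

Fix $k\geq1$. Let $c=\mu_1-k\mu_2$, and define
\[\Pi=\{(\rho_1e^{i\theta},\rho_2e^{-ik\theta})\mid 0\leq\sqrt k\,\rho_2\leq\rho_1\}\subset\C^2.\]
This three-dimensional cone has two boundary faces,
\[P=\{z_2=0\}\quad\text{and}\quad C=\Pi\cap\{c=0\}.\]
We have $\lambda|_\Pi=c\,d\theta$. The face $P$ is a symplectic plane, and the face $C$ is a Lagrangian cone, which is a plane when $k=1$.

The annulus $A=\Pi\cap S^3$ joins the transverse unknot $T_0=P\cap S^3$ to the Legendrian unknot $C\cap S^3$. Orient both by increasing $\theta$. The circles in $A$ on which $c>0$ is constant are positively transverse, so $T_0$ is the positive transverse pushoff of $C\cap S^3$. The two knots have linking number $-k$, and $sl(T_0)=-1$. Thus $C\cap S^3$ has $(tb,r)=(-k,1-k)$. By \cite{EF}, we may take it as our $U_k$.

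Consider the Hamiltonian
\[h=-|z_1|^{1-k}\,\mathrm{Im}(z_1^kz_2)=-|z_1||z_2|\sin(k\theta_1+\theta_2)\]
on $\{z_1\neq0\}$. It vanishes on $\Pi$, and its flow there is given by
\begin{equation}\label{eq:flow}
\dot\rho_1=k\rho_2,\qquad\dot\rho_2=\rho_1,\qquad\dot\theta=0.
\end{equation}
In forward time, this flow maps $\Pi\smallsetminus\{0\}$ into itself and preserves $c$. Since $h$ is homogeneous, the flow descends to a contact flow near $A$, which fixes $U_k$ and contracts $A$ towards it.

Now let $\Lambda$ be a Legendrian knot with $tb(\Lambda)=-k$. Combining this contraction with the Legendrian neighborhood theorem, we obtain a contact embedding $\psi$ of a neighborhood of $A$ into $S^3$ which takes $U_k$ to $\Lambda$ as oriented knots. We fix $\psi$ from now on. The knot $T=\psi(T_0)$ is the positive transverse pushoff of $\Lambda$. The annuli $A$ and $\psi(A)$ give $T_0$ and $T$ the same framing $-k$, so
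\begin{equation}\label{eq:framing}
\text{$\psi$ takes the Seifert framing of $T_0$ to the Seifert framing of $T$.}
\end{equation}

\subsection{Rotating the negative end}\label{ssec:twist}

Let $b$ be a compactly supported function of $|z|$ which equals $1$ near $0$. Let $\tau_\varphi$ and $\sigma_\varphi$ be the Hamiltonian flows of $b\mu_2$ and $bc$. Near the origin,
\[\tau_\varphi=\mathrm{diag}(1,e^{i\varphi}),\qquad\sigma_\varphi=\mathrm{diag}(e^{i\varphi},e^{-ik\varphi}).\]
Hence $\tau=\tau_{2\pi}$ and $\sigma=\sigma_{2\pi}$ belong to the group $G_0$ of compactly supported symplectomorphisms of $\C^2\smallsetminus\{0\}$. Their classes in $\pi_0(G_0)$ do not depend on $b$, and $\pi_0(G_0)$ acts on $\Conc(\Lambda)$. Since $c$ vanishes on $C$, each $\sigma_\varphi$ preserves $C$. The map $\sigma$ restricts to a Dehn twist of the cylinder $C\smallsetminus\{0\}$.

We will use two standard facts. First, taking the derivative at $0$ is a weak homotopy equivalence from germs of symplectic embeddings $(\C^2,0)\to\C^2$ to $Sp(4,\R)\simeq U(2)$. Second, families of such germs extend to compactly supported Hamiltonian isotopies. These facts give a connecting homomorphism $\pi_1(U(2))\to\pi_0(G_0)$. It sends a generator to $\tau$, and it sends $1-k$ times that generator to $\sigma$.

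\begin{lemma}\label{lem:order}
For $L\in\Conc(\Lambda)$, we have $\tau^mL=L$ if and only if $m\in(k-1)\Z$.
\end{lemma}

\begin{proof}
Choose $b$ supported in a ball where $L$ agrees with $C$. Then $\sigma(L)=L$, so $\tau^{1-k}$ fixes the class of $L$.

For the converse, consider the phase $\Theta:L\to\R/2\pi\Z$, which is the argument of $dz_1\wedge dz_2$ on an oriented basis of $TL$. It is constant along rays in the two ends of $L$. On $C$, it equals $(1-k)\theta$ up to a constant. Fix one ray in each end, and let $\Delta(L)$ be the total change in $\Theta$ along a path in $L$ which starts on the first ray and finishes on the second. Then $\Delta(L)$ is well-defined in $\R/2\pi(k-1)\Z$. It is unchanged by isotopy, because its value modulo $2\pi$ is fixed by the ends.

The isotopy $\tau_\varphi$ shows that the derivative of $\tau$ along a ray from $0$ to infinity is a loop generating $\pi_1(Sp(4,\R))$. Thus $\tau$ changes $\Delta$ by $\pm2\pi$, with a sign independent of $L$.
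\end{proof}

\section{Embeddings of the model}\label{sec:emb}

In this section, we show that a symplectic disk amounts to an embedding of a neighborhood of $P$, and that a concordance amounts to an embedding of a neighborhood of $C$. We then show that the latter can be extended over $\Pi$. For $R>0$, write $\Pi_R=\Pi\cap\{\mu_1\geq R\}$.

\begin{definition}
Let $Z$ be one of $P$, $C$, or $\Pi$. A \emph{$Z$-embedding} is a symplectic embedding $\iota:V\to\C^2$ of an open set $V$ for which there exist $R>0$ and a neighborhood $N\subset S^3$ of $A$ such that:
\begin{enumerate}
\item $V$ contains $Z$ and $\widehat N\cap\{\mu_1\geq R\}$;
\item $\iota=\widehat\psi$ on $\widehat N\cap\{\mu_1\geq R\}$.
\end{enumerate}
We freely shrink $V$ and $N$ and increase $R$, subject to these conditions. An \emph{isotopy} is a smooth family of $Z$-embeddings with the same $V$, $N$, and $R$. We denote the set of isotopy classes by $\Emb(Z)$.
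\end{definition}

There are restriction maps
\begin{equation}\label{eq:restrict}
\Emb(C)\longleftarrow\Emb(\Pi)\longrightarrow\Emb(P),
\end{equation}
and our goal is to prove that both are bijections.

\subsection{The two faces}

\begin{lemma}\label{lem:P}
The assignment $\iota\mapsto\iota(P)$ induces a bijection $\Emb(P)\to\Disk(T)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a symplectic disk for $T$. For $R$ large, $\widehat\psi$ identifies $P\cap\{\mu_1\geq R\}$ with the end of $\Sigma$, and $\widehat\psi(\Pi_R)$ meets $\Sigma$ only in this end. The remaining compact disks in $P$ and $\Sigma$ have equal areas by Stokes' theorem, since $\widehat\psi$ preserves $\lambda$. So this identification extends to a symplectomorphism $P\to\Sigma$.

The derivative of $\widehat\psi$ trivializes the symplectic normal bundle of $\Sigma$ over its end. By \eqref{eq:framing} this trivialization is the Seifert framing, so it extends over $\Sigma$. The symplectic neighborhood theorem now gives a $P$-embedding with $\iota(P)=\Sigma$.

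We made two choices before applying the neighborhood theorem. The first is unique up to an area-preserving diffeomorphism of a disk rel boundary, and the second up to a map $(D^2,\partial D^2)\to(SL_2(\R),1)$. Both of these groups are contractible, the first by Smale's theorem \cite{Sm} and Moser's argument. The construction can therefore be applied to a path of disks, with prescribed embeddings at its endpoints. This proves injectivity.
\end{proof}

Call a $C$-embedding \emph{based} if it is the identity near $0$. In that case $\iota(C\smallsetminus\{0\})$ is a Lagrangian concordance from $U_k$ to $\Lambda$.

\begin{lemma}\label{lem:C}
This assignment induces a bijection $\Emb(C)\to\Conc(\Lambda)/\langle\tau\rangle$.
\end{lemma}

\begin{proof}
By the facts in Subsection \ref{ssec:twist}, every $C$-embedding is isotopic to a based one. Moreover, two based embeddings $\iota_0,\iota_1$ are isotopic if and only if $\tau^m\circ\iota_0$ and $\iota_1$ are isotopic through based embeddings for some $m$. So the map is well-defined.

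Given a concordance $L$, choose a diffeomorphism $C\smallsetminus\{0\}\to L$ which is the identity near $0$ and is $\widehat\psi$ near infinity. The Lagrangian neighborhood theorem, relative to the two ends, extends it to a based $C$-embedding. This proves surjectivity.

For injectivity, suppose $\iota_0$ and $\iota_1$ are based and define the same element of $\Conc(\Lambda)/\langle\tau\rangle$. After composing $\iota_0$ with a power of $\tau$ and an ambient Hamiltonian isotopy, we may assume that $\iota_0(C)=\iota_1(C)$. The two parametrizations then differ by a compactly supported diffeomorphism of a cylinder, which is isotopic to a power of the Dehn twist. The family $\iota_0\circ\sigma_\varphi$ is an isotopy of $C$-embeddings, and we use it to remove this power. The parametrizations are now isotopic rel ends. The parametric neighborhood theorem gives an isotopy from $\iota_0$ to $\iota_1$.
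\end{proof}

\subsection{Extending from the Lagrangian face}

We will treat both maps in \eqref{eq:restrict} by the same scheme. Let $Z$ be $C$ or $P$. Suppose $\iota^s$, for $s\in[0,1]$, is an isotopy of $Z$-embeddings which is constant near $s=0$ and $s=1$. We will construct a smooth family of $Z$-embeddings $\iota^s_t$, for $t\in[0,t_0]$, such that:
\begin{enumerate}
\item[(a)] $\iota^s_0=\iota^s$;
\item[(b)] $\iota^s_{t_0}$ is an isotopy of $\Pi$-embeddings;
\item[(c)] if $\iota^0$ and $\iota^1$ are given as restrictions of $\Pi$-embeddings, then $\iota^0_t$ and $\iota^1_t$ are isotopies of $\Pi$-embeddings starting at the given ones.
\end{enumerate}
Applied to a constant isotopy, (a) and (b) show that $\Emb(\Pi)\to\Emb(Z)$ is surjective. Properties (b) and (c) show that it is injective.

\begin{proposition}\label{prop:C}
The restriction $\Emb(\Pi)\to\Emb(C)$ is a bijection.
\end{proposition}

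\begin{proof}
Let $V$ and $R$ be the data of the isotopy $\iota^s$. By compactness, there is a $\delta>0$ such that $V$ contains $\Pi\cap\{c\leq\delta,\ \mu_1\leq R\}$. Thus $V$ contains all of $\Pi$ outside the compact set
\[K=\Pi\cap\{c\geq\delta,\ \mu_1\leq R\}.\]
Choose a function $a\geq0$ which has compact support in $\{z_1\neq0\}$ and is positive on $K$. Let $\kappa_t$ be the Hamiltonian flow of $ah$.

Since $h$ vanishes on $\Pi$, the vector field of this flow on $\Pi$ is $a$ times \eqref{eq:flow}. So for $t\geq0$, the map $\kappa_t$ sends $\Pi$ into itself, preserves $C$ and $c|_\Pi$, and does not decrease $\mu_1|_\Pi$. On $K$, the function $\rho_2$ is bounded and $\dot\rho_2$ has a positive lower bound. Every point of $K$ therefore enters $\{\mu_1>R\}$ within a fixed time $t_0$, and stays there. It follows that $\kappa_{t_0}(\Pi)\subset V$. The family $\iota^s_t=\iota^s\circ\kappa_t$ satisfies (a), (b), and (c).
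\end{proof}

\section{Inflation along a symplectic disk}\label{sec:inflation}

It remains to prove the following.

\begin{proposition}\label{prop:P}
The restriction $\Emb(\Pi)\to\Emb(P)$ is a bijection.
\end{proposition}

We cannot argue as in Proposition \ref{prop:C}, by moving $\Pi$ into a thin neighborhood of the given face. Instead, we change the symplectic form on the target until the neighborhood of $P$ is large enough to contain the missing part of $\Pi$.

\begin{proof}[Proof of Proposition \ref{prop:P}]
We first deform a single $P$-embedding $\iota$, with data $V,N,R$, and we add the parameter $s$ at the end. Let $\Sigma=\iota(P)$.

\smallskip\noindent\emph{Step 1: a primitive for the Thom form.}
Choose a smooth positive function $w$ on $[0,\infty)$, equal to a multiple of its argument near infinity, and so small that the tube
\[\Tube=\{\mu_2\leq w(\mu_1)\}\]
lies in $V$ and lies in $\widehat N$ near infinity. Let $\gamma:[0,\infty)\to[0,1]$ be a smooth nondecreasing function which vanishes near $0$ and equals $1$ on $[1/2,\infty)$. Set
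\[g=\gamma\big(\mu_2/w(\mu_1)\big).\]
Then $g\,d\theta_2$ is a smooth $1$-form on $\C^2$. We claim that there is a $1$-form $\eta$ on the target $\C^2$ such that:
\begin{enumerate}
\item[(i)] $\iota^*\eta=g\,d\theta_2$ on a neighborhood $V'$ of $\Tube\cup\Pi_R$ which is conical near infinity;
\item[(ii)] $d\eta=0$ outside $\iota(\Tube)$;
\item[(iii)] near infinity, $\eta$ is pulled back from $S^3$ by radial projection.
\end{enumerate}

To see this, note that $H^1(\C^2\smallsetminus\Sigma;\R)$ and $H^1(S^3\smallsetminus T;\R)$ are both one-dimensional and are detected by a meridian. So there is a closed $1$-form $\eta_0$ on $\C^2\smallsetminus\Sigma$ which has period $2\pi$ on the meridian and is pulled back from $S^3\smallsetminus T$ near infinity.

The set $(\Tube\cup\Pi_R)\smallsetminus P$ deformation retracts onto $\Tube\smallsetminus P$ by decreasing $\rho_2$, and $H_1(\Tube\smallsetminus P)$ is generated by the meridian. Hence, on a regular neighborhood of $\Tube\cup\Pi_R$ with $P$ removed, we have $\iota^*\eta_0-d\theta_2=df$ for some function $f$. Near infinity, both forms vanish in the radial direction, so $f$ is invariant under dilation.

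Let $\zeta$ be a cutoff function which is supported in this regular neighborhood, equals $1$ near $\Tube\cup\Pi_R$, and is invariant under dilation near infinity. Subtract the pushforward of $d(\zeta f)$ from $\eta_0$, and multiply the result by $g\circ\iota^{-1}$ on $\iota(\Tube)$. This gives $\eta$.

If $\iota$ is a $\Pi$-embedding, then the same argument provides a form $\eta$ for which $V'$ contains $\Tube\cup\Pi$.

\smallskip\noindent\emph{Step 2: inflating the target.}
Fix $t_0\geq R/k$. Shrinking $V'$ if needed, choose a smooth positive function $\nu$ on $\C^2\smallsetminus\{0\}$, homogeneous of degree two, such that $\nu\circ\iota=\mu_1$ on $V'$ near infinity. Let $\chi:[0,\infty)\to[0,1]$ be a smooth function which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For a large number $Q\geq R$, define
\[\omega_t=\omega+t\,d\big(\chi(\nu/Q)\,\eta\big),\qquad0\leq t\leq t_0.\]
We take $Q$ large enough that $\chi(\nu/Q)\circ\iota=\chi(\mu_1/Q)$ on $V'$, and that (iii) holds on $\{\nu\geq Q\}$.

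We check that each $\omega_t$ is symplectic. On $\{\nu\geq2Q\}$, it equals $\omega$. On $\{\nu\leq Q\}$, it equals $\omega$ outside $\iota(\Tube)$ by (ii), while on $\Tube$ we have
\[\iota^*\omega_t=d\mu_1\wedge d\theta_1+d(\mu_2+tg)\wedge d\theta_2.\]
This is nondegenerate because $\partial g/\partial\mu_2\geq0$. Finally, consider the shell $\{Q\leq\nu\leq2Q\}$. Dilation by $\sqrt Q$ identifies $\omega_t/Q$ on this shell with
\[\omega+(t/Q)\,d\big(\chi(\nu)\,\eta_\infty\big)\]
on the fixed compact set $\{1\leq\nu\leq2\}$, where $\eta_\infty$ is the radial pullback in (iii). This is nondegenerate for all $t\leq t_0$ once $Q$ is large.

The form $\omega_t-\omega$ has a compactly supported primitive. Moser's argument therefore gives a compactly supported isotopy $\Psi_t$ of $\C^2$ with $\Psi_0=\mathrm{id}$ and $\Psi_t^*\omega=\omega_t$.

\smallskip\noindent\emph{Step 3: inflating the model.}
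Define $\Phi_t:\C^2\to\C^2$ by keeping $\mu_1,\theta_1,\theta_2$ fixed and sending
\[\mu_2\longmapsto\mu_2+t\,\chi(\mu_1/Q)\,g.\]
This is a diffeomorphism, and it is the identity near $P$ and on $\{\mu_1\geq2Q\}$. By (i), we have $\Phi_t^*\omega=\iota^*\omega_t$ on $V'$. Hence
\[\iota_t=\Psi_t\circ\iota\circ\Phi_t^{-1}:\Phi_t(V')\to\C^2\]
preserves $\omega$. It agrees with $\iota$ near infinity, so $\iota_t$ is an isotopy of $P$-embeddings starting at $\iota$.

We claim that
\begin{equation}\label{eq:key}
\Phi_t^{-1}(\Pi)\subset\Pi\ \text{ for all }t,\qquad\text{and}\qquad\Phi_{t_0}^{-1}(\Pi)\subset\Tube\cup\Pi_R.
\end{equation}
Indeed, suppose $\Phi_t(z)\in\Pi$. Then the coordinates of $z$ satisfy
\[\mu_1\geq k\big(\mu_2+t\,\chi(\mu_1/Q)\,g\big)\geq k\mu_2.\]
Since $\Phi_t$ does not change angles, we have $z\in\Pi$. Now take $t=t_0$, and suppose that $z\notin\Tube$ and $\mu_1<R$. Then $\chi(\mu_1/Q)\,g=1$, and the inequality gives $\mu_1\geq kt_0\geq R$. This is a contradiction, which proves \eqref{eq:key}.

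The second inclusion in \eqref{eq:key} says that $\iota_{t_0}$ is a $\Pi$-embedding. The first says that if $\iota$ is a $\Pi$-embedding and $V'$ contains $\Pi$, then every $\iota_t$ is a $\Pi$-embedding.

\smallskip\noindent\emph{Step 4: parameters.}
Given an isotopy $\iota^s$, we use the same $w,\gamma,t_0,\nu,\chi$ for all $s$. The construction in Step 1 gives a smooth family $\eta^s$, because the disks $\iota^s(P)$ are related by a compactly supported ambient isotopy. Conditions (i)--(iii) are preserved by convex combinations. If $\iota^0$ and $\iota^1$ are $\Pi$-embeddings, we may therefore interpolate near $s=0,1$ to forms which satisfy (i) near $\Tube\cup\Pi$. By compactness, one value of $Q$ works for all $s$, and the Moser isotopy depends smoothly on $s$. The resulting family $\iota^s_t$ satisfies (a), (b), and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:P} and \ref{lem:C} and Propositions \ref{prop:C} and \ref{prop:P} give bijections
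\[\Conc(\Lambda)/\langle\tau\rangle\cong\Emb(C)\cong\Emb(\Pi)\cong\Emb(P)\cong\Disk(T).\]
The statement about orbits is Lemma \ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disks}]
For $k=1$, the cone $C$ is a Lagrangian plane. The Lagrangian neighborhood theorem and Smale's theorem show, as in Lemma \ref{lem:P}, that $\iota\mapsto\iota(C)$ identifies $\Emb(C)$ with the set of compactly supported isotopy classes of Lagrangian planes which agree with $\widehat\Lambda$ near infinity. Such isotopies are Hamiltonian, since a plane is simply connected and has one end. Now use the bijection $\Emb(C)\cong\Disk(T)$.
\end{proof}

\section{Self-concordances and examples}\label{sec:examples}

We first prove Theorem \ref{thm:self}. The following lemma is due to Gromov \cite[\S2.4]{Gr}; the same argument appears in \cite[\S2]{DR}.

\begin{lemma}\label{lem:gromov}
The set $\Disk(T_0)$ has exactly one element.
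\end{lemma}

\begin{proof}
Let $\Sigma$ be a symplectic disk for $T_0$. Compactify a large ball to $\mathbb{CP}^2$ by adding a line $\ell_\infty$. Then $\Sigma$ and $P$ close up to symplectic spheres of degree one, which coincide near their common point $p\in\ell_\infty$. Choose compatible almost complex structures $J_s$, all standard near $\ell_\infty$, such that $J_0$ makes the first sphere holomorphic and $J_1$ is standard.

For each $s$, there is a unique $J_s$-holomorphic line tangent to $P$ at $p$. It is embedded, it varies smoothly with $s$, and it meets $\ell_\infty$ only at $p$. Near $p$, these lines are graphs over $P$ of functions vanishing to second order. Cutting off those functions in a small neighborhood of $p$ is a $C^1$-small change. The result is an isotopy from $\Sigma$ to $P$ through symplectic disks for $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
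Take $\Lambda=U_k$ and $\psi=\mathrm{id}$. By Theorem \ref{thm:main} and Lemma \ref{lem:gromov}, the set $\Conc(U_k)$ is a single orbit of $\tau$. It contains the trivial cylinder, and Lemma \ref{lem:order} describes its stabilizer.
\end{proof}

\begin{example}
Let $T$ be a knot which is the closure of a product of $n-1$ conjugates of positive generators in the braid group $B_n$. Then $T$ is quasipositive with $sl(T)=-1$. Every Legendrian approximation $\Lambda$ of $T$ is slice, so $tb(\Lambda)=-k<0$ by the slice--Bennequin inequality. Corollary \ref{cor:exist} gives a Lagrangian concordance from $U_k$ to $\Lambda$, even when $\Lambda$ does not destabilize. The concordance to $m(8_{20})$ in \cite{BS} is thus an instance of a general rule.

If $k\geq2$ and the Legendrian contact homology of $\Lambda$ is nonzero, then there is no concordance in the other direction. The reason is the one given in \cite{BS}: the Legendrian contact homology of the stabilized knot $U_k$ vanishes.
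\end{example}

\begin{example}
Suppose $tb(\Lambda)=-1$, and let $\Lambda_j$ be its $j$-fold negative stabilization, where $j\geq1$. The knots $\Lambda$ and $\Lambda_j$ have isotopic transverse pushoffs. If $\Lambda$ has exactly $d$ Lagrangian disk fillings up to Hamiltonian isotopy, then Theorem \ref{thm:main} and Corollary \ref{cor:disks} show that there are exactly $jd$ classes of Lagrangian concordances from $U_{j+1}$ to $\Lambda_j$. Up to rotation, this count does not depend on the number of negative stabilizations.
\end{example}

\begin{remark}
The Lagrangian disk fillings of $\Lambda$ do not depend on its orientation. So when $tb(\Lambda)=-1$, Corollary \ref{cor:disks} also gives a bijection between the symplectic disks bounded by the two transverse pushoffs of $\Lambda$. In particular, one of these pushoffs is quasipositive with $sl=-1$ if and only if the other is.
\end{remark}

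\end{document}
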